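\documentclass[envcountsame,runningheads,11pt]{llncs}
\usepackage{a4wide}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\person}[1]{\textsc{#1}}
\newcommand{\mycite}[2]{{\rm\cite[\textsc{#1}]{#2}}}
\newcommand{\toto}{\rightrightarrows}
\newcommand{\ball}{B}
\newcommand{\cball}{\overline{B}}
\spnewtheorem{observation}[theorem]{Observation}{\bfseries}{\itshape}
\spnewtheorem{fact}[theorem]{Fact}{\bfseries}{\itshape}
\spnewtheorem{myexample}[theorem]{Example}{\bfseries}{\itshape}
\spnewtheorem{myquestion}[theorem]{Question}{\bfseries}{\itshape}

\begin{document}
\setcounter{tocdepth}{2}
\title{Relative Computability and Henkin-Continuity of Relations:
A Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Relative Computability and Henkin-Continuity: A Direct Proof}
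\institute{}
\maketitle

\begin{abstract}
Pauly and Ziegler (2011) have characterized the compact real relations
that are computable relative to some oracle as the $\omega$-fold
Henkin-continuous ones. Their proof moves this property to Cantor space
and back, by means of normal forms for signed digit expansions, closure
under composition, and a selection theorem.

We give a short proof that needs none of these. A strategy witnessing
Henkin-continuity, restricted to a countable dense set, already is the
required oracle. Conversely a machine yields a strategy by splicing its
inputs, and one triangle inequality justifies each splice.
The argument applies to every compact metric domain, and to all
relations with closed values in a Polish space.
\end{abstract}

\begin{center}
\begin{minipage}[c]{0.9\textwidth}
\renewcommand{\contentsname}{}
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}
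An oracle can hold any countable amount of information. That is enough
to compute a continuous $f:[0,1]\to\IR$: store a modulus of uniform
continuity and the values at rational points, then look up an argument
close to the input. In the other direction, a machine reads only
finitely much of its input before each output, so the functions it
computes are continuous.

For a relation $f:X\toto Y$ the machine may return any $y\in f(x)$, and
its choice may depend on the approximations to $x$ it is given. It is
then less clear which kind of continuity corresponds to relative (that
is, oracle) computability. \person{Brattka} and \person{Hertling}
\cite{BH94} answered this for relations with closed values in a Polish
space, by the existence of a strongly continuous tightening.
\person{Pauly} and \person{Ziegler} found a condition on $f$ itself,
called $\omega$-fold Henkin-continuity and recalled in
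Definition~\ref{d:Henkin} below. Their main result
\mycite{Theorem~28, Corollary~29}{PZ11} reads as
follows:\footnote{Item numbers and comments on the original proof refer
to the preprint \cite{PZ11} only. The journal version \cite{PZ13} in
addition treats polynomial time, which is not our subject.}

\begin{fact} \label{f:PZ}
For compact $K\subseteq\IR^k$ and total $f:K\toto\IR$, the following
hold.
\begin{enumerate}
\item[a)] Any oracle that computes $f$ also computes a tightening of
$f$ under which compact sets have compact images.
\item[b)] Relative computability of $f$ implies its $\omega$-fold
Henkin-continuity.
\item[c)] The converse of b) holds whenever compact sets have compact
images under $f$, for instance when $f$ has compact graph.
\end{enumerate}
\end{fact}
The proof in \cite{PZ11} transfers Henkin-continuity between $f$ and a
relation on Cantor space. For this it develops normal forms of signed
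digit expansions (Propositions~13 and~25 there), rules for compositions
and products (Lemmas~5 and~22, Observation~24), an exchange of
quantifiers (Lemma~23), and a passage between the finite levels and
level $\omega$ (Lemma~26). A selection theorem on Cantor space
(Proposition~27) then supplies the realizer.
\person{Lim} and \person{Ziegler} \cite{LZ20} have since obtained a
quantitative counterpart for suitably represented compact metric spaces.
Their route, too, leads through continuity of the set-valued inverses of
representations and through a selection theorem, now for compact
ultrametric spaces.

We show that no transfer is needed, because the single-valued argument
of the first paragraph carries over. For c), the oracle stores the
answers of a strategy in place of the values of a function. For a) and
b), the machine is run on a compact set of names whose definition links
only \emph{consecutive} entries, so that a splice of two names has to be
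checked at one position only. The complete proof is
Section~\ref{s:Proof}. It relies only on elementary properties of
compact metric spaces and on the compactness of a countable product of
finite sets. It also weakens the hypothesis of c) to closed values, and
gives a positive answer to \mycite{Question~30}{PZ11}, which asks for
general compact metric domains.

Several ingredients have precedents. Three ideas are taken from
\cite{PZ11}: to obtain the tightening as the image of a compact set of
names, to keep a prefix of a name while changing its tail, and to play a
strategy on approximations to the input. Compact sets of names for
metric spaces are known from the \emph{proper} representations of
\person{Schr\"oder} and \person{Weihrauch} \cite{Sch04,Wei03}.
For Wadge games, which are played on names rather than on points,
strategies are known to correspond to continuous realizers
\cite{NP15,Bra20}. And reaching a point of $f(x)$ through a Cauchy
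sequence that approaches this set is the device of \person{Michael}'s
selection theorem \cite{Mic56}. No result of these works is used in
our proof.

\section{Computability and Continuity for Relations}
Let $\IN=\{1,2,\ldots\}$. Throughout, $(X,d)$ and $(Y,e)$ are separable
metric spaces, with fixed dense sequences $a:\IN\to X$ and $b:\IN\to Y$.
Open and closed balls are written $\ball$ and $\cball$.
A relation $f:K\toto Y$ is a set $f\subseteq K\times Y$, always assumed
\emph{total}: each $f(x)=\{y:(x,y)\in f\}$ with $x\in K$ is non-empty.
Thus $g:K\toto Y$ \emph{tightens} $f$ iff $g\subseteq f$.

\begin{definition} \label{d:Computable}
\begin{enumerate}
\item[a)] A \textsf{name} of $x\in X$ is a sequence $p=(p_n)$ in $\IN$
with $d\big(a(p_n),x\big)\leq2^{-n}$ for all $n$. Names of points of $Y$
are defined likewise.
\item[b)] For $K\subseteq X$, call $f:K\toto Y$ \textsf{computable
relative to $\calO$} if some Turing machine with oracle $\calO$ turns
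every name of every $x\in K$ into a name of some $y\in f(x)$. Call $f$
\textsf{relatively computable} if this holds for some $\calO$.
\item[c)] An oracle \textsf{knows the metric} if, relative to it,
$d\big(a(i),a(j)\big)$ can be computed from $i$ and $j$ to any
prescribed precision.
\end{enumerate}
\end{definition}
With the rational points as dense sequences, b) is the usual notion for
$X=\IR^k$ and $Y=\IR$ \cite{Wei00}. There, as in any computable metric
space, \emph{every} oracle knows the metric. In general every oracle can
be enlarged to one that does.

\begin{definition} \label{d:Henkin}
Following \mycite{Section~4.2}{PZ11}, call $f:K\toto Y$
\textsf{$\omega$-fold Henkin-continuous} if
\begin{multline} \label{e:Henkin}
\exists\delta_1,\delta_2,\ldots>0\quad
\forall x_1\in K\;\exists y_1\in Y\;\;
\forall x_2\in K\;\exists y_2\in Y\;\cdots: \\
y_1\in f(x_1)\;\wedge\;\bigwedge\nolimits_{\ell\in\IN}
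\Big(d(x_\ell,x_{\ell+1})\leq\delta_\ell\;\rightarrow\;
y_{\ell+1}\in f(x_{\ell+1})\cap\cball(y_\ell,2^{-\ell})\Big)\enspace.
\end{multline}
\end{definition}
As in \cite{PZ11}, the quantifiers describe a game. The formula asserts
that there are numbers $\delta_\ell$ and a \emph{strategy} $\sigma$,
mapping non-empty finite sequences in $K$ to $Y$, whose answers
$y_\ell=\sigma(x_1,\ldots,x_\ell)$ satisfy the second line for all
$x_1,x_2,\ldots\in K$. Call the move $x_{\ell+1}$ \emph{short} if
$d(x_\ell,x_{\ell+1})\leq\delta_\ell$, and \emph{long} otherwise.
A strategy remains valid when the $\delta_\ell$ are decreased.

\section{From Machines to Strategies and Back} \label{s:Proof}

\subsection{Tools}
We record two routine facts, each needed in both directions.

\begin{observation} \label{o:Tools}
\begin{enumerate}
\item[a)] If the distance of a Cauchy sequence to a complete set $C$
tends to $0$, then the sequence converges to a point of $C$.
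\item[b)] Let $x$ lie in the closure of $\{s_1,s_2,\ldots\}\subseteq X$.
Given a rational $r>0$ and names of $x$ and of the $s_i$, a machine
whose oracle knows the metric can find an $i$ such that $d(s_i,x)<2r$,
while $d(s_j,x)\geq r$ for all $j<i$.
\end{enumerate}
\end{observation}
\begin{proof}
\begin{enumerate}
\item[a)] Call the sequence $(u_n)$ and pick $v_n\in C$ whose distance
to $u_n$ tends to $0$. Then $(v_n)$ is Cauchy, and its limit in $C$ is
also the limit of $(u_n)$.
\item[b)] For $i=1,2,\ldots$ compute a rational within $r/2$ of
$d(s_i,x)$, and stop as soon as it is less than $3r/2$. This test
succeeds if $d(s_i,x)<r$, and only if $d(s_i,x)<2r$.
\qed\end{enumerate}\end{proof}
Now fix a non-empty compact $K\subseteq X$ and put $r_n:=2^{-n-3}$.
Choose $N_n$ so large that the balls $\ball\big(a(i),r_n\big)$ with
$i\leq N_n$ cover $K$. Let $P$ be the set of all \emph{chains}, meaning
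sequences $p$ in $\IN$ that satisfy
\begin{equation} \label{e:Chain}
p_n\leq N_n,\qquad d\big(a(p_n),K\big)\leq2r_n,\qquad
d\big(a(p_n),a(p_{n+1})\big)\leq4r_n\qquad\text{for all }n\enspace.
\end{equation}
Say that $p$ \emph{tracks $x$ from $m$ on} if
$d\big(a(p_n),x\big)\leq2r_n$ for all $n\geq m$.

\begin{lemma} \label{l:Chains}
\begin{enumerate}
\item[a)] $P$ is compact in the product topology. Each $p\in P$ is a
name of a point $\pi(p)\in K$, and $\pi:P\to K$ is continuous.
If $p$ tracks $x$ from some position on, then $\pi(p)=x$.
\item[b)] Each $x\in K$ is tracked from $1$ on by some chain. With an
oracle that knows the metric, such a chain can be computed from any name
of $x$.
\item[c)] Let the chain $p$ track $x$ from $m$ on, let the chain $q$
track $x'$ from $1$ on, and let $d(x,x')\leq r_m$. Then their
\textsf{splice at $m$},
\[ (p_1,\ldots,p_m,\,q_{m+1},q_{m+2},\ldots)\enspace, \]
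is a chain that tracks $x'$ from $m+1$ on.
\end{enumerate}
\end{lemma}
\begin{proof}
\begin{enumerate}
\item[a)] Each condition in (\ref{e:Chain}) involves at most two
entries, so $P$ is closed in the compact space
$\prod_n\{1,\ldots,N_n\}$. By Observation~\ref{o:Tools}a), the points
$a(p_n)$ converge to some $\pi(p)\in K$, and
$d\big(a(p_n),\pi(p)\big)\leq\sum_{j\geq n}4r_j=2^{-n}$.
Hence chains with the same $n$-th entry have limits at most $2^{1-n}$
apart. The last claim holds since $r_n\to0$.
\item[b)] Obtain $p_n$ from Observation~\ref{o:Tools}b) with
$s_i:=a(i)$ and $r:=r_n$. Then $d\big(a(p_n),x\big)<2r_n$ for all $n$,
which gives the last two conditions in (\ref{e:Chain}). Some
$i\leq N_n$ has $d\big(a(i),x\big)<r_n$, so $p_n\leq N_n$.
The machine needs to know neither $K$ nor the $N_n$.
\item[c)] All conditions are inherited from $p$ or from $q$, except for
the one at the seam. There, passing through $x$ and $x'$ gives
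\[ d\big(a(p_m),a(q_{m+1})\big)\;\leq\;2r_m+r_m+2r_{m+1}\;=\;4r_m
\enspace, \]
as required.
\qed\end{enumerate}\end{proof}

\subsection{The Main Result}

\begin{theorem} \label{t:Main}
Let $K\subseteq X$ be non-empty and compact, and let $f:K\toto Y$.
\begin{enumerate}
\item[a)] If $f$ is computable relative to an oracle $\calO$ that knows
the metric, then so is some tightening $g$ of $f$ with compact graph.
\item[b)] If $f$ is computable relative to some oracle, then
Formula~(\ref{e:Henkin}) holds.
\item[c)] If Formula~(\ref{e:Henkin}) holds and every $f(x)$ is a
complete subset of $Y$, then $f$ is computable relative to some oracle.
\end{enumerate}
\end{theorem}
Fact~\ref{f:PZ} is contained in the case $X=\IR^k$, $Y=\IR$.
Indeed, if $g$ has compact graph, then the image of a compact
$S\subseteq K$ is a projection of the compact set $g\cap(S\times Y)$.
And if compact sets have compact images under $f$, then each $f(x)$ is
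compact, hence complete. More generally, b) and c) combine to

\begin{corollary} \label{c:Main}
A relation from a compact metric space to a complete separable metric
space, all of whose values are closed, is relatively computable ~iff~ it
is $\omega$-fold Henkin-continuous.
\end{corollary}

\begin{proof}[Theorem~\ref{t:Main}]
For a) and b), let the oracle machine $\calM$ compute $f$. On input
$p\in P$ it outputs a name of some point
\[ F(p)\;\in\;f\big(\pi(p)\big)\enspace. \]
It prints the $n$-th entry after reading a finite prefix of $p$, and
every chain with that prefix has its $F$-value within $2^{1-n}$ of
$F(p)$. So $F:P\to Y$ is continuous, and uniformly so because $P$ is
compact.
\begin{enumerate}
\item[a)] The set $g:=\big\{\big(\pi(p),F(p)\big):p\in P\big\}\subseteq f$
is a continuous image of $P$, hence compact. Given a name of $x\in K$,
compute a chain $p$ with $\pi(p)=x$ by Lemma~\ref{l:Chains}b) and feed
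it to $\calM$. The output is a name of $F(p)\in g(x)$. Thus $g$ is total
and computable relative to $\calO$.
\medskip
\item[b)] Choose $m_1<m_2<\cdots$ such that any two chains that agree in
their first $m_\ell$ entries have $F$-values less than $2^{-\ell}$
apart. Put $\delta_\ell:=r_{m_\ell}$. For each $x\in K$ fix a chain
$c(x)$ that tracks $x$ from $1$ on.

The strategy maintains a chain $p^{(\ell)}$ that tracks $x_\ell$ from
$m_\ell$ on, and answers
\[ y_\ell\;:=\;F\big(p^{(\ell)}\big)\;\in\;f(x_\ell)\enspace. \]
It starts with $p^{(1)}:=c(x_1)$. After a long move it starts afresh,
with $p^{(\ell+1)}:=c(x_{\ell+1})$. After a short move it takes for
$p^{(\ell+1)}$ the splice at $m_\ell$ of $p^{(\ell)}$ and
$c(x_{\ell+1})$. By Lemma~\ref{l:Chains}c) this is a chain, and it
tracks $x_{\ell+1}$ from $m_\ell+1\leq m_{\ell+1}$ on. It shares its
first $m_\ell$ entries with $p^{(\ell)}$, so
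$e(y_\ell,y_{\ell+1})<2^{-\ell}$.
\medskip
\item[c)] Let $\sigma$ be a strategy for $(\delta_\ell)$. After
decreasing these numbers we may assume that they are rational and that
$\delta_1\geq\delta_2\geq\cdots$. Let $s_1,s_2,\ldots\in K$ be dense in
$K$. Take an oracle that knows the metric and stores the $\delta_\ell$,
a name of each $s_i$, and a name of each of the countably many answers
$\sigma(s_{i_1},\ldots,s_{i_\ell})$.

Given a name of $x\in K$, use Observation~\ref{o:Tools}b) to find
indices $i_1,i_2,\ldots$ such that $x_\ell:=s_{i_\ell}$ satisfies
$d(x_\ell,x)<\delta_\ell/2$. Put $y_\ell:=\sigma(x_1,\ldots,x_\ell)$.
After $x_1,\ldots,x_\ell$, the move $x_{\ell+1}$ is short, \emph{and the
move $x$ would be short as well}. Therefore
\[ y_{\ell+1}\in\cball(y_\ell,2^{-\ell})\qquad\text{and}\qquad
\sigma(x_1,\ldots,x_\ell,x)\;\in\;f(x)\cap\cball(y_\ell,2^{-\ell})
\enspace. \]
So $(y_\ell)$ is Cauchy and its distance to $f(x)$ tends to $0$.
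By Observation~\ref{o:Tools}a) it converges to some $y\in f(x)$, and
$e(y_\ell,y)\leq2^{1-\ell}$. As its $n$-th output, the machine copies
entry number $n+1$ from the stored name of $y_{n+2}$. The point with
this index is within $2^{-n-1}+2^{-n-1}=2^{-n}$ of $y$, so the output is
a name of $y$.
\qed\end{enumerate}\end{proof}

\section{The Finite Levels}
This section is not needed for Theorem~\ref{t:Main}. It relates our
proof to the finite levels of the hierarchy in \cite{PZ11}.

In \emph{$\ell$-fold Henkin-continuity} \mycite{Definition~20}{PZ11},
the opponent also chooses the tolerances. In round $j\leq\ell$ he plays
$\varepsilon_j>0$ and $x_j\in K$. The reply consists of a $\delta_j>0$
that must not depend on $x_j$, and a $y_j\in f(x_j)$ that must not
depend on $\varepsilon_j$. A last round consists of $x_{\ell+1}$ and
$y_{\ell+1}\in f(x_{\ell+1})$ alone. The opponent is bound by
$d(x_j,x_{j+1})<\delta_j$, and the replies by
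$e(y_j,y_{j+1})<\varepsilon_j$.

Our strategy shows each of these levels to be necessary for relative
computability as well. In the proof of b), choose $m_j$ during round
$j$, for $\varepsilon_j$ in place of $2^{-j}$. Then $\delta_j=r_{m_j}$
depends only on $\varepsilon_1,\ldots,\varepsilon_j$, while $y_j$
depends only on $x_1,\ldots,x_j$ and
$\varepsilon_1,\ldots,\varepsilon_{j-1}$.

Here $\delta_j$ shrinks from round to round even if $\varepsilon_j$
stays the same. This cannot be avoided:

\begin{myexample} \label{x:Overlap}
Consider the computable compact relation
$h:=\big([0,\tfrac23]\times\{0\}\big)\cup\big([\tfrac13,1]\times\{1\}\big)$
from \mycite{Example~7c}{PZ11}.
\begin{enumerate}
\item[a)] It satisfies Formula~(\ref{e:Henkin}).
\item[b)] For every $\delta>0$, some finite sequence in $[0,1]$ with
steps at most $\delta$ admits no answers $y_j\in h(x_j)$ with steps at
most $\tfrac12$.
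\end{enumerate}
\end{myexample}
\begin{proof}
Item a) follows from Theorem~\ref{t:Main}b). For b), walk from $0$ to
$1$: the answers must jump from $0$ to $1$ at some step. \qed
\end{proof}
Thus, contrary to the implication ii)$\Rightarrow$i) of
\mycite{Lemma~26}{PZ11}, Formula~(\ref{e:Henkin}) does not yield one
modulus common to all finite levels. The statement of Fact~\ref{f:PZ} is
unaffected, since \cite{PZ11} defines $\omega$-fold Henkin-continuity by
Formula~(\ref{e:Henkin}).

\section{Conclusion}
We have proved the theorem of Pauly and Ziegler by converting machines
and strategies directly into one another. No structure of $\IR^k$ enters
beyond its metric. Compactness of the domain is used only in parts a)
and b) of Theorem~\ref{t:Main}, and completeness of the values only in
part c).

Our chains are not designed to be economical, since every entry
specifies an approximation from scratch. For this reason the argument
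does not replace the finer codings behind the complexity bounds in
\cite{PZ13,LZ20}.

\begin{myquestion}
Can those quantitative results also be obtained by splicing, without a
selection theorem, if each entry of a chain is encoded relative to its
predecessor?
\end{myquestion}

\end{document}
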